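\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\Mbar{\overline{\M}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\CH{\mathsf{CH}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{posconj}{Positivity Conjecture}

\title{The Gross--Schoen height is nonnegative in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gross--Schoen cycle of every genus $g$ curve over a function field of characteristic $p$ has nonnegative height, provided that $p$ exceeds a bound depending only on $g$. More generally, Beilinson's Hodge index inequality over function fields holds for all members of any family of cycles of finite type over $\ZZ$, outside finitely many characteristics.
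\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field, and let $K=k(B)$ be the function field of a smooth projective curve. (All function fields in this paper are of this form.) Let $X$ be a curve of genus $g\ge 3$ over $K$ with semistable reduction. Gross and Schoen \cite{GS} attached to each degree one divisor $e$ on $X$ a homologically trivial modified diagonal $\Delta_e\in\CH^2(X^3)$, and showed that its height in the sense of Beilinson and Bloch \cite{Beilinson,Bloch} is well defined. Zhang \cite{Zhang} proved that the height is smallest for a class $\xi$ with $(2g-2)\xi=K_X$, and that
\begin{equation}\label{eq:zhang}
\langle\Delta_\xi,\Delta_\xi\rangle
=\frac{2g+1}{2g-2}\,\omega_a^2-\sum_{v\in B}\varphi(\Gamma_v)
=\frac{6(2g+1)}{g-1}\Big(\deg_B\lambda_1-\sum_{v\in B}\lambda(\Gamma_v)\Big).
\end{equation}
Here $\omega_a$ is the admissible dualizing sheaf, $\lambda_1$ is the determinant of the Hodge bundle, and $\varphi,\lambda$ are invariants of the metrized, genus-labelled dual graph $\Gamma_v$ of the stable fiber at $v$. Beilinson's Hodge index conjecture predicts the sign:

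\begin{posconj}[\cite{Beilinson,Zhang}]
For every $X$, we have $\langle\Delta_\xi,\Delta_\xi\rangle\ge 0$.
\end{posconj}

In characteristic $0$ this follows from the Hodge--Riemann relations on a fourfold fibered over $B$. In characteristic $p$ the same argument needs Grothendieck's Hodge standard conjecture for that fourfold. (A proof of the Hodge standard conjecture for abelian varieties has been announced \cite{OpenAI}, but these fourfolds are not abelian varieties.)

The conjecture asks for $\omega_a^2\ge\frac{2g-2}{2g+1}\sum\varphi(\Gamma_v)$. Looper, Silberman, and Wilms \cite{LSW} proved this in every characteristic with half the constant. Gao and Zhang \cite{GZ} found a dense open subset of $\M_g$ over $\QQ$ on which the Gross--Schoen height dominates an ample height. No such estimate holds on all of $\M_g$, since the Gross--Schoen height vanishes for hyperelliptic curves. We prove the conjectured inequality for all curves once the characteristic is large.

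\begin{theorem}\label{thm:main}
Fix $g\ge 3$ and a prime $\ell$. There is a number $p_0$ such that the Positivity Conjecture holds for every curve of genus $g$ over every function field $K$ of characteristic $p>p_0$. The height is zero if and only if the $\ell$-adic Ceresa class of the curve vanishes in $H^1(K,(\wedge^3H/H)(-1))$, where $H$ is the rational Tate module of the Jacobian.
\end{theorem}

The bound $p_0$ is independent of $B$ and of the degree of the map $B\to\Mbar_g$. The fourfolds in question therefore do not form a bounded family, and one cannot simply lift them to characteristic $0$. The theorem does fall short of the full conjecture. It omits finitely many primes in each genus, we have no explicit value for $p_0$, and we do not treat number fields.

Very little of the proof is specific to curves.

\begin{theorem}\label{thm:cycles}
Let $S$ be a scheme of finite type over $\ZZ[1/\ell]$, and let $\mathcal X\to S$ be smooth and projective of relative dimension $d$, with relatively ample class $\eta$. Let $z$ be an integral combination of $S$-flat subschemes of codimension $n$, where $2n-1\le d$. Assume that $z$ is $\ell$-adically homologically trivial on the geometric fibers. Then there is a number $p_0$ with the following property.

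Let $K$ be a function field of characteristic $p>p_0$, and let $x\in S(K)$ satisfy $\eta^{d-2n+2}z_x=0$ in $\CH^*(\mathcal X_x)_\QQ$. Then Beilinson's $\ell$-adic height
\[
(-1)^n\langle z_x,\eta^{d-2n+1}z_x\rangle
\]
is a nonnegative rational number. It is zero if and only if the $\ell$-adic Abel--Jacobi class of $z_x$ vanishes.
\end{theorem}

The plan is to find a reason for positivity over $\CC$ that involves only monodromy and abelian schemes, since both survive reduction modulo $p$. After stratifying the parameter space and passing to covers, we split the normal function of the cycle into two orthogonal parts:
\begin{enumerate}[(a)]
\item The first is a section of an abelian scheme. Its height is a N\'eron--Tate height in every characteristic.
\item The second is pulled back from an affine variety $Y$ on which a power of its biextension line bundle has a trivialization that vanishes along the entire boundary. The height of any curve in $Y$ is then a sum of positive local terms, each determined by local monodromy.
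\end{enumerate}
The main outside input is the formula of Gao and Zhang \cite{GZ} for the rank of a normal function. The use of this rank to obtain bigness of a height is also theirs. What we add is the treatment of the subvarieties where the rank drops, and the transfer of the resulting exact inequality to characteristic $p$.

Section~\ref{sec:background} sets up heights and states the results from Hodge theory that we use. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:questions} records some questions that remain.

\subsection*{AI usage}
This paper was produced by an AI model. The proofs use no computer calculations.

\section{Background}\label{sec:background}

\subsection{Heights and local monodromy}\label{sec:heights}

Let $\Lambda$ be $\QQ$ (for topological local systems) or $\QQ_\ell$ (for lisse sheaves). A \emph{triple} $(V,Q,\nu)$ consists of a $\Lambda$-local system $V$, a perfect alternating pairing $Q:V\otimes V\to\Lambda(1)$, and the class $\nu\in H^1(V)$ of an extension
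\[
0\to V\to E\to\Lambda\to 0.
\]
A \emph{biextension} of the triple is a local system $\EE$ with a filtration $\Lambda(1)\subset W\subset\EE$ and compatible identifications $\EE/\Lambda(1)=E$ and $W=E^\vee(1)$. Here $Q$ is used to identify $V^\vee(1)$ with $V$.

Suppose that the base is a dense open subset $U\subset B$. For $v\in B\setminus U$, let $U_v$ be the punctured (henselian) disc at $v$. Assume that $E$ splits on every $U_v$. Then $\nu$ lifts to a class $\tilde\nu\in H^1_c(U,V)$, and Beilinson's height \cite{Beilinson} is
\[
h(\nu)=\pm\, Q(\tilde\nu\cup\nu)\in H^2_c(U,\Lambda(1))=\Lambda .
\]
It is independent of the lift and unchanged by shrinking $U$. It is additive in orthogonal direct sums, and a finite extension of $K$ multiplies it by the degree. The vanishing of $\nu$ can be tested over $K$ or over any finite extension.

Given a biextension, a splitting of $E$ on $U_v$ pulls $\EE$ back to an extension of $\Lambda$ by $\Lambda(1)$. Write its class as
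\[
\pm\mu_v(\EE)\in H^1(U_v,\Lambda(1))=\Lambda .
\]
This does not depend on the splitting, because $W$ also splits on $U_v$. Thus $\mu_v(\EE)$ depends only on the local monodromy of $\EE$, and it is zero if $\EE$ extends over $v$. We fix the two universal signs so that (H3) below and the following standard lemma hold.

\begin{lemma}\label{lem:local}
We have $h(\nu)=\sum_v\mu_v(\EE)$.
\end{lemma}

\begin{proof}
Compute $H^*_c(U,-)$ by the cone of restriction from $U$ to the $U_v$. Let $b$ be a $W$-valued cocycle representing $\EE$. On $U_v$ we can write $b=dw_v+m_v$, where $m_v$ is a $\Lambda(1)$-valued cocycle of class $\pm\mu_v$. The image of $(b,(w_v))$ in $V$-valued cochains represents a lift $\tilde\nu$. Its image under the connecting map of $0\to\Lambda(1)\to W\to V\to0$ is represented by $\pm(0,(m_v))$. This connecting map is cup product with $\pm\nu$.
\end{proof}

Suppose that $V$ is the rational Tate module of an abelian scheme over $U$, that $Q$ comes from a polarization, and that $\nu$ is the Kummer class of a section $P$. Then $h(\nu)$ is the N\'eron--Tate pairing of $P$ with itself, in any characteristic different from $\ell$ \cite{Schneider,Beilinson}. So it is a nonnegative rational number. If it is zero, then by the Lang--N\'eron theorem a multiple of $P$ comes from a $k$-point of the $K/k$-trace. Such points are divisible, so $\nu=0$.

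\subsection{Normal functions}\label{sec:hodge}

Let $Y$ be a smooth connected complex variety. A \emph{Hodge triple} on $Y$ is a polarized variation of Hodge structure $(V,Q)$ of weight $-1$, with an integral structure, together with an admissible normal function $\nu$. The latter is an extension $E$ of $\ZZ(0)$ by $V$ in admissible variations of mixed Hodge structure. We take direct sums with rational coefficients, and we freely rescale $Q$ and $\nu$ by positive rational numbers.

An \emph{arc} in $Y$ is a holomorphic map $\gamma$ from a punctured disc to $Y$ that extends over $t=0$ as a map to a compactification. It \emph{leaves $Y$} if $\gamma(0)\notin Y$. Admissibility implies that the rational local system $E$ splits on every arc, so a biextension has a local invariant $\mu_\gamma$.

We use the following results.

\begin{enumerate}[label=(H\arabic*)]
\item Families of homologically trivial cycles define admissible normal functions. If $V$ has type $\{(-1,0),(0,-1)\}$, then $V$ is the first homology of a polarized abelian scheme, and admissible normal functions are its algebraic sections \cite{Saito}.

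\item A Hodge triple has a hermitian holomorphic line bundle $L(\nu)$, its \emph{biextension bundle}, compatible with pullback \cite{Hain90}. A nowhere vanishing section of $L(\nu)$ defines a variation of mixed Hodge structure whose local system is a biextension of the triple. Replacing $Q$ by $aQ$ replaces $L(\nu)$ by $L(\nu)^a$.

The curvature $\beta_\nu$ of $L(\nu)$ is semipositive \cite{Hain13,PP}. Up to a positive constant, it is the squared Hodge norm of the derivative of $\nu$ as a section of the flat torus bundle $V_{\mathbb R}/V_\ZZ$. By Griffiths transversality this derivative takes holomorphic tangent vectors into $V^{-1,0}$. In particular $\beta_\nu$ is additive in orthogonal direct sums, and $\rk\beta_\nu\le\dim V^{-1,0}$.

\item Let $\overline Y=Y\cup D$ be a smooth projective compactification with $D$ a simple normal crossings divisor, and assume that the local monodromy is unipotent. Then a power of $L(\nu)$ extends to a line bundle on $\overline Y$ whose local generators define admissible variations \cite{BP}. If a section $s$ defines an admissible variation $\EE$ along an arc $\gamma$, then by \cite{Pearlstein}
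\[
\|s(\gamma(t))\|=|t|^{\mu_\gamma(\EE)+o(1)} .
\]
Multiplying $s$ by a nowhere vanishing function $f$ that is meromorphic at $t=0$ preserves admissibility and adds $\ord_0f$ to $\mu_\gamma$.

\item Let $G$ be the generic Mumford--Tate group of $E$, and let $G_u\subseteq V$ be its unipotent radical. For a normal $\QQ$-subgroup $N\subseteq G$, let $\phi_N$ be the period map of $E$ followed by the quotient by $N$. Then the generic rank of $\beta_\nu$ is
\[
\rk\beta_\nu=\min_N\Big(\dim\phi_N(Y)+\tfrac12\dim_\QQ(N\cap G_u)\Big).
\]
This formula is due to Gao and Zhang \cite{GZ}, following \cite{Gao} for abelian schemes. It rests on the mixed Ax--Schanuel theorem \cite{Chiu,GK}.

\item The period map of an admissible graded-polarized integral variation factors as a dominant algebraic morphism to a quasi-projective variety, followed by a closed analytic immersion \cite{BBT}.

\item Let $\overline L$ be a line bundle on a projective manifold of dimension $q$, with a singular metric $e^{-u}$ of semipositive curvature and positive non-pluripolar mass. For any fixed line bundle $F$, Darvas and Xia \cite{DX} show that
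\[
\lim_{a\to\infty}a^{-q}\,h^0\big(F\otimes\overline L^{a}\otimes\mathcal I(au)\big)>0,
\]
where $\mathcal I$ is the multiplier ideal. See \cite{BBHJ} for related Hilbert--Samuel formulas in the presence of height jumping.
\end{enumerate}

For Theorem~\ref{thm:main} we also need the identification of the biextension bundle of the Ceresa normal function.

\begin{enumerate}[label=(H\arabic*),start=7]
\item On $\M_g$, take $V=(\wedge^3H/H)(-1)$, let $\nu$ be the Ceresa normal function, and normalize $Q$ as in \cite{HR}. Then $L(\nu)\cong\lambda_1^{8g+4}$ \cite{HR}. Consider a stable family over a disc, smooth away from $0$, with metrized dual graph $\Gamma$ at $0$. If $\sigma$ is a nonzero meromorphic section of $\lambda_1$, then by \cite{dJS}
\[
\|\sigma^{8g+4}(t)\|=|t|^{(8g+4)(\ord_0\sigma-\lambda(\Gamma))+o(1)} .
\]
\end{enumerate}

\section{Constructing a positive biextension}\label{sec:proof}

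We will deduce both theorems from one statement. Let $S$ be of finite type over $\ZZ[1/\ell]$, and let $(V,Q,\nu)$ be an $\ell$-adic triple on $S$, with $V$ obtained from a lisse $\ZZ_\ell$-sheaf. We say that the triple \emph{comes from Hodge theory} if every irreducible closed subvariety of $S_\CC$ has a smooth dense open subset on which it is the $\ell$-adic realization of a Hodge triple.

\begin{theorem}\label{thm:triples}
Suppose that $(V,Q,\nu)$ comes from Hodge theory. There is a number $p_0$ such that, for every function field $K$ of characteristic $p>p_0$ and every $x\in S(K)$, the height $h(x^*\nu)$ is defined and lies in $\QQ_{\ge0}$. It is zero if and only if $x^*\nu=0$.
\end{theorem}

We work over $\CC$ until Section~\ref{sec:charp}.

\subsection{Removing the abelian part}

\begin{proposition}\label{prop:split}
Given a Hodge triple on $T$, there is a dominant morphism $Z\to T$ from a smooth connected variety on which the triple becomes an orthogonal direct sum of:
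\begin{enumerate}[(i)]
\item a triple with zero normal function;
\item the triple of a section of a polarized abelian scheme $A$ with $A[\ell]$ constant;
\item the pullback, by a dominant morphism $f:Z\to Y$, of a Hodge triple on a smooth affine variety $Y$ whose form $\beta$ is positive definite at some point.
\end{enumerate}
We may assume that the monodromy of the variation on $Y$ is neat and trivial modulo $\ell$. The variety $Y$ is allowed to be a point.
\end{proposition}

\begin{proof}
Pass to a finite \'etale cover on which the monodromy lies in the generic Mumford--Tate group. Subrepresentations of that group in $V$ are then the same as subvariations. Let $V_{\rm ab}$ be the sum of the irreducible subvariations of type $\{(-1,0),(0,-1)\}$. By (H1), this gives (ii) after a further cover.

Replace $V$ by $V_{\rm ab}^\perp$. Now every nonzero subvariation $V'$ satisfies
\begin{equation}\label{eq:gap}
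\dim (V')^{-1,0}<\tfrac12\dim V'.
\end{equation}
Let $G_u\subseteq V$ be as in (H4). The Mumford--Tate group of $E/G_u$ is reductive, so this extension splits rationally. Hence $G_u^\perp$ gives (i), and we may assume that $G_u=V$.

We claim that $\rk\beta_\nu=\dim\phi_1(T)$, where $\phi_1$ is the period map of $E$. Let $N\subseteq G$ be normal, and put $V'=N\cap V$. Since $[N,V]\subseteq V'$, the group $N$ acts trivially on $V/V'$, and so it acts unipotently on $E/V'$. That action factors through $N/V'$, which is reductive because it is normal in $G/V$. Therefore $N$ acts trivially on $E/V'$.

If $V'=0$, this forces $N=1$. Suppose that $V'\ne0$. Since $E/V'$ is a representation of $G/N$, it is locally constant, as a variation, along the fibers of $\phi_N$. On those fibers only the $V'$-component of $\nu$ contributes to $\beta_\nu$. A null vector of a semipositive form lies in its kernel, so (H2) and \eqref{eq:gap} give
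\[
\rk\beta_\nu\le\dim\phi_N(T)+\dim (V')^{-1,0}<\dim\phi_N(T)+\tfrac12\dim V'.
\]
The minimum in (H4) can thus be attained only at $N=1$, which proves the claim.

Pass to a cover with a neat level structure of level divisible by $\ell$, and apply (H5). The variation $E$ is pulled back from the resulting image of the period map. Let $Y$ be a small smooth affine open subset of this image, and let $Z$ be its preimage. Choosing a multisection of $Z\to Y$ and shrinking, we see that the variation on $Y$ is admissible on a finite \'etale cover. It is therefore admissible. By the claim, its form $\beta$ has generic rank $\dim Y$.
\end{proof}

\subsection{A section vanishing on the boundary}

\begin{proposition}\label{prop:positive}
Take a Hodge triple on $Y$ as in Proposition~\ref{prop:split}(iii). On some dense affine open subset $Y'\subseteq Y$ it has a biextension $\EE$, with rational coefficients, such that $\mu_\gamma(\EE)>0$ for every arc $\gamma$ leaving $Y'$.
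\end{proposition}

\begin{proof}
There is nothing to prove if $Y$ is a point. Otherwise choose $\overline Y=Y\cup D$ as in (H3). The local monodromy is quasi-unipotent and neat, hence unipotent. After rescaling $Q$, extend $L(\nu)$ to a line bundle $\overline L$ as in (H3).

We first extend the metric. For a local generator $s_0$ of $\overline L$, the function $u=-\log\|s_0\|^2$ is plurisubharmonic away from $D$. Twist $\overline L$ by a large multiple of $D$. By (H3), $u$ then tends to $-\infty$ along every disc transverse to the smooth locus of $D$. The maximum principle on these discs shows that $u$ is locally bounded above there. So $u$ extends plurisubharmonically across the smooth locus of $D$, and then across the singular locus, which has codimension at least $2$.

The non-pluripolar mass of this metric is $\int_Y\beta^{\dim Y}>0$. Apply (H6) with $F=\mathcal O(-2D)$. We obtain $a>0$ and a nonzero section $s$ of $\overline L^a$ such that
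\begin{equation}\label{eq:L2}
\int\frac{\|s\|^2}{|z_1\cdots z_r|^2}\,\prod_{i=1}^r\frac{|dz_i|^2}{|z_i|^2}\,|dw|^2<\infty
\end{equation}
on every small coordinate polydisc $(z_1,\dots,z_r,w)$ in which $D=\{z_1\cdots z_r=0\}$. Let $Y'$ be the complement in $Y$ of the zero divisor of $s$. It is affine, and $s$ defines on it a biextension $\EE$ of $(V,aQ,\nu)$. Rescaling turns this into a biextension of $(V,Q,\nu)$ and divides each $\mu_\gamma$ by $a$. So it suffices to prove positivity for $\EE$.

Let $\gamma$ leave $Y'$. If $\gamma(0)\in Y$, then $\mu_\gamma(\EE)$ is the order of vanishing of $s$ along $\gamma$, which is positive. Otherwise choose coordinates as above centered at $\gamma(0)$, and put $m_i=\ord_0(z_i\circ\gamma)\ge1$. Write
\[
s=f s_0^a,\qquad f=\sum_{b\in\ZZ_{\ge0}^r}f_b(w)z^b,\qquad
o(m)=\min\{b\cdot m: f_b\not\equiv0\}.
\]
The complement of $D$ in the polydisc has fundamental group $\ZZ^r$. The invariant $\mu$ of the biextension defined by $s_0^a$ therefore takes a single value $\mu_0(m)$ on all arcs with multiplicities $m$. By (H3),
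\begin{equation}\label{eq:lower}
\mu_\gamma(\EE)=\ord_0(f\circ\gamma)+\mu_0(m)\ge o(m)+\mu_0(m).
\end{equation}

To bound the right side, consider the arcs $t\mapsto(c_1t^{m_1},\dots,c_rt^{m_r},w)$ with $1<|c_i|<2$ and $w$ small. For almost every $(c,w)$ the order of $f$ along this arc is exactly $o(m)$, so that
\[
\|s\|=|t|^{o(m)+\mu_0(m)+o(1)} .
\]
Fix $z$. The set of $t$ with $1<|z_it^{-m_i}|<2$ for all $i$ has measure bounded independently of $z$, for the measure $|dt|^2/|t|^2$. Fubini's theorem and \eqref{eq:L2} therefore give
\[
\int\frac{\|s\|^2}{|t|^{2(m_1+\dots+m_r)}}\,\frac{|dt|^2}{|t|^2}<\infty
\]
along almost every such arc. Hence $o(m)+\mu_0(m)\ge m_1+\dots+m_r>0$, and \eqref{eq:lower} finishes the proof.
\end{proof}

\subsection{Passing to characteristic $p$}\label{sec:charp}

A \emph{model} of a smooth connected complex variety consists of a ring $R\subset\CC$ that is smooth of finite type over $\ZZ[1/\ell]$, a smooth projective $R$-scheme $\overline Z$ with geometrically connected fibers, and a relative simple normal crossings divisor whose complement $Z$ has the given variety as its complex fiber $Z_\CC$. Every smooth connected quasi-projective variety has a model. By enlarging $R$ we can arrange that any finite collection of algebraic data on it is defined over $R$.

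Suppose that $Z$ maps to $S$. We say that $x\in S(K)$ \emph{passes through} $Z$ if, for some $\rho:R\to k$, it lifts to a point of the $k$-variety $Z_\rho$ over a finite extension of $K$.

\begin{lemma}\label{lem:noether}
For every irreducible closed subvariety $T\subseteq S_\CC$, choose a model $Z\to S$ whose complex fiber maps dominantly to $T$. Then there is a number $p_0$ such that every function field point of $S$ of characteristic $p>p_0$ passes through one of these models.
\end{lemma}

\begin{proof}
Let $\mathcal T\subseteq S$ be an integral closed subscheme. If $\mathcal T$ does not dominate $\Spec\ZZ$, it involves a single characteristic, which we discard. By Noetherian induction, it is enough to find in the remaining case a nonempty open subset of $\mathcal T$ all of whose function field points pass through a model.

Take the model $Z$ chosen for a component of $\mathcal T_\CC$. By Chevalley's theorem, the image of $Z\to\mathcal T\times\Spec R$ contains a nonempty open set $\Omega$. The projection of $\Omega$ to $\mathcal T$ is open, by flatness. If $x$ is a $K$-point of this projection, the fiber $\Omega_x$ is a nonempty open subset of $\Spec(R\otimes K)$. The $k$-points of $\Spec(R\otimes k)$ are dense there, so $(x,\rho)\in\Omega$ for some $\rho:R\to k$. The fiber of $Z$ over $(x,\rho)$ is a nonempty $K$-scheme of finite type, and any closed point gives the required lift.
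\end{proof}

Fix a model and a point $\rho:R\to k$. Let $O$ be the strict henselization of $R$ at $\rho$, and embed $O$ in $\CC$ over $R$. The specialization theorem \cite[Expos\'e XIII]{SGA1} gives isomorphisms of maximal pro-$\ell$ quotients
\begin{equation}\label{eq:pi1}
\pi_1(Z_\CC)^{(\ell)}\xrightarrow{\ \sim\ }\pi_1(Z_O)^{(\ell)}\xleftarrow{\ \sim\ }\pi_1(Z_\rho)^{(\ell)} .
\end{equation}
So lisse sheaves with pro-$\ell$ monodromy on $Z_\CC$ extend uniquely to $Z_O$, as do maps between them, and they can then be restricted to $Z_\rho$. This is compatible with tensor products and with pullback along $R$-morphisms between open parts of models. It applies to extensions and biextensions of $V$ as soon as $V$ is trivial modulo $\ell$.

\begin{lemma}\label{lem:arcs}
Let $B\to\overline Z_\rho$ be a morphism sending the generic point into $Z_\rho$, and let $v\in B$ map to the boundary. There is a complex arc $\gamma$ leaving $Z_\CC$ with the following properties.
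\begin{enumerate}[(a)]
\item Every lisse sheaf with pro-$\ell$ monodromy on $Z_O$ has the same local monodromy at $v$ and along $\gamma$, compatibly with maps and tensor products.
\item A stable curve over $\overline Z$ that is smooth over $Z$ has the same metrized dual graph at $v$ and along $\gamma$.
\item A trivialization over $Z$ of a line bundle on $\overline Z$ has the same order at $v$ and along $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the strict henselization of $\overline Z_O$ at the image of $v$. It is a regular local ring. Let $z_1,\dots,z_r\in\mathcal A$ be equations for the boundary components, and let $m_i=\ord_v z_i\ge1$. The stratum $z_1=\dots=z_r=0$ is smooth over $O$, so $\Spec\mathcal A/(z_1,\dots,z_r)$ has a complex point lying over $O\subset\CC$. Choose $\gamma$ centered at this point, with $z_i=t^{m_i}$.

By Abhyankar's lemma, the pro-$\ell$ fundamental group of $\Spec\mathcal A[1/z_1\cdots z_r]$ is $\ZZ_\ell(1)^r$. The inertia groups of $v$ and of $\gamma$ both map to it through the vector $m$. This proves (a).

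Each node of a stable curve as in (b) has a smoothing parameter in $\mathcal A$ that is invertible away from the boundary. It is therefore a unit times a nonconstant monomial $z^b$. The node persists along the whole stratum, and the corresponding edge has length $b\cdot m$ both at $v$ and along $\gamma$. This proves (b). A trivialization as in (c) is a Laurent monomial in the $z_i$ times a local generator, so (c) follows in the same way.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Let $T\subseteq S_\CC$ be an irreducible closed subvariety. Apply Proposition~\ref{prop:split} on a smooth dense open subset. Replace $Y$ by the open subset given by Proposition~\ref{prop:positive}, and $Z$ by its preimage. After a further cover, $V$ is trivial modulo $\ell$ on $Z$.

Choose models of $Z$ and $Y$ over a common ring $R$, with $Y$ affine. We take $R$ large enough that the maps $Z\to S$ and $f:Z\to Y$, the polarized abelian scheme $A$, its section, and the trivializations of $V$ modulo $\ell$ and of $A[\ell]$ are all defined over $R$. By Lemma~\ref{lem:noether}, it suffices to treat points passing through such a model. After a finite extension of $K$, we thus have a morphism $x:U\to Z_\rho$ with $U\subset B$ dense open.

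Use \eqref{eq:pi1} for $Y$ to transport the triple in (iii) and its biextension $\EE$ to $Y_\rho$. Use \eqref{eq:pi1} for $Z$ to transport the decomposition of Proposition~\ref{prop:split}. The triple on $Z_\rho$ is then the orthogonal sum of a triple with zero class, the Kummer triple of a section of $A_\rho$, and a triple pulled back from $Y_\rho$. It is enough to prove the conclusion for each summand. For the first it is trivial, and for the second it was noted at the end of Section~\ref{sec:heights}.

For the third, consider $f\circ x:U\to Y_\rho$. If this map is constant, then the pulled back class and its height are both zero. Otherwise, since $Y_\rho$ is affine, at least one point $v\in B$ maps to the boundary of $Y_\rho$. At every such point, Lemma~\ref{lem:arcs}(a) shows that the extension splits on $U_v$ and that
\[
\mu_v(\EE)=\mu_\gamma(\EE)
\]
for some arc $\gamma$ leaving $Y_\CC$. By Proposition~\ref{prop:positive}, this is a positive rational number. At all other points of $B$ the biextension extends, and $\mu_v=0$. Lemma~\ref{lem:local} now shows that the height is a positive rational number.
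\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
By stratifying, we may assume that $S$ is regular. Let $V$ be the primitive part of the local system of $H^{2n-1}(-,\QQ_\ell(n))$ of the fibers, with the polarization given by $\eta^{d-2n+1}$ and the usual sign. Let $\nu$ be the primitive component of the Abel--Jacobi class of $z$. By (H1), this triple comes from Hodge theory.

The hypothesis on $z_x$ implies that its Abel--Jacobi class is primitive, and so equal to $x^*\nu$. Beilinson's definition of the height then reads
\[
(-1)^n\langle z_x,\eta^{d-2n+1}z_x\rangle=h(x^*\nu),
\]
where $(-1)^n$ is the sign of the Hodge--Riemann relations. Now apply Theorem~\ref{thm:triples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the moduli scheme of genus $g$ curves with level $3$ structure over $\ZZ[1/3\ell]$. Every curve gives a point $x$ of $S$ after a finite extension of $K$. The $\ell$-adic Ceresa triple on $S$ comes from the Hodge triple in (H7). In view of Theorem~\ref{thm:triples} and \eqref{eq:zhang}, it only remains to check that
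\begin{equation}\label{eq:compare}
h(x^*\nu)=(8g+4)\Big(\deg_B\lambda_1-\sum_{v\in B}\lambda(\Gamma_v)\Big)
\end{equation}
in all sufficiently large characteristics.

For each irreducible closed $T\subseteq S_\CC$, choose a model $Z$ dominating $T$ with three properties: the universal curve extends to a stable curve over $\overline Z$, the bundle $\lambda_1$ has a trivialization $\sigma$ over $Z$, and $V$ is trivial modulo $\ell$ on $Z$. Such a model is obtained by shrinking $T$, taking a finite cover, resolving singularities, and spreading out.

By (H2) and (H7), the section $\sigma^{8g+4}$ defines a biextension $\EE_\sigma$ on $Z_\CC$. Along any arc, its ratio with an admissible section has polynomial growth, and so is meromorphic. Comparing (H3) with (H7) gives
\[
\mu_\gamma(\EE_\sigma)=(8g+4)\big(\ord_\gamma\sigma-\lambda(\Gamma_\gamma)\big).
\]
Transport $\EE_\sigma$ to $Z_\rho$ by \eqref{eq:pi1}. By Lemma~\ref{lem:arcs}, the same identity holds at every point of a curve $B\to\overline Z_\rho$ whose generic point maps to $Z_\rho$. Summing over $B$ and using Lemma~\ref{lem:local} proves \eqref{eq:compare} for all points passing through $Z$. Lemma~\ref{lem:noether} completes the proof.
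\end{proof}

\section{Further questions}\label{sec:questions}

The Positivity Conjecture predicts that no primes need to be excluded. Ours arise from spreading out finitely many varieties and sections that we know only to exist.

\begin{question}
Can the bound $p_0$ in Theorem~\ref{thm:main} be made explicit? For small $g$, can the sections in Proposition~\ref{prop:positive} be written down on each stratum in terms of modular forms?
\end{question}

Theorem~\ref{thm:cycles} treats one family of cycles at a time, and its stratification depends on that family.

\begin{question}
Let $z_1,\dots,z_r$ be fiberwise primitive cycles on $\mathcal X\to S$ as in Theorem~\ref{thm:cycles}. Is there a single $p_0$ that works for all integral combinations of the $z_i$? This would show that their signed height matrix is positive semidefinite at every function field point of large characteristic.
\end{question}

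\end{document}
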